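\documentclass{article}
\usepackage{amsfonts,amsmath,amsthm}

\newcommand\CC{\mathbb{C}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\Id{\mathrm{I}}
\newcommand\re{\operatorname{Re}}
\newcommand\im{\operatorname{Im}}
\newcommand\artanh{\operatorname{artanh}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}

\title{Convergence of the Magnus series in the $p$-norm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Magnus series represents a logarithm of the fundamental solution of
$Y'=A(t)\,Y$. Moan and Niesen proved that it converges if
$\int\|A\|_2<\pi$. We find the optimal constant for every $p$-norm: it
is $\pi_p=2\pi(p-1)^{1/p}/(p\sin(\pi/p))$. We also determine the largest
possible size of the $n$th term up to an absolute factor, with the exact
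asymptotics for $p=2$. For matrices with $\int\|A\|_p=\pi_p$, we show
that the series converges if and only if $-1$ is not a defective
eigenvalue of the fundamental solution.
\end{abstract}

\section{Introduction}

Consider the linear differential equation
\begin{equation}
\label{ode}
Y'=A(t)\,Y,\qquad Y(0)=\Id,\qquad 0\le t\le T.
\end{equation}
Here $A(t)$ is a real or complex matrix or, more generally, a bounded
operator on a Banach space~$X$, and $A$ is integrable in the sense of
Bochner. Magnus~\cite{magnus} sought the solution in the form
$Y(T)=e^\Omega$ and obtained the series
\begin{equation}
\label{series}
\Omega=\sum_{n=1}^\infty\Omega_n
=\int_0^T A(t_1)\,dt_1
+\frac12\int_0^T\!\!\int_0^{t_1}\big[A(t_1),A(t_2)\big]\,dt_2\,dt_1+\cdots,
\end{equation}
whose $n$th term is an $n$-fold integral of nested commutators.

We use the following description of the terms, see~\cite{mn}. For
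$\kappa\in\CC$, let $Y_\kappa$ be the value at~$T$ of the solution
of~\eqref{ode} with $A$ replaced by~$\kappa A$. Then $Y_\kappa$ is an
entire function of~$\kappa$, and
\begin{equation}
\label{taylor}
\log Y_\kappa=\sum_{n=1}^\infty\kappa^n\Omega_n
\end{equation}
for small~$|\kappa|$. Throughout, $\log$ is the principal logarithm. By
the identity theorem and Abel's theorem, the sum of~\eqref{series}
satisfies $e^\Omega=Y_1$ whenever it exists.

Conditions for convergence are usually stated in terms of
$$
\gamma=\int_0^T\|A(t)\|\,dt,
$$
where $\|\cdot\|$ is the operator norm. Moan and Niesen~\cite{mn} proved
that $\gamma<\pi$ suffices for real matrices with the 2-norm, and that no
larger constant will do. Their theorem leaves three questions. What is
the constant for other norms? How large can the terms be? What happens
when $\gamma$ equals the constant?

We answer these questions for all $p$-norms. Put
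\begin{equation}
\label{pip}
\pi_p=\frac{2\pi\,(p-1)^{1/p}}{p\sin(\pi/p)}\quad(1<p<\infty),
\qquad \pi_1=\pi_\infty=2.
\end{equation}
For instance, $\pi_2=\pi$, $\pi_3\approx3.047$ and $\pi_4\approx2.924$.
The main result (Theorem~\ref{th:conv}) is the estimate
$$
\|\Omega_n\|\le\frac{27}{\sqrt n}\Big(\frac{\gamma}{\pi_p}\Big)^n
$$
for operators on any $L^p$ space. Neither $\pi_p$ nor the power of~$n$
can be improved (Theorem~\ref{th:sharp}). Theorem~\ref{th:crit} gives a
necessary and sufficient condition for convergence for matrices with
$\gamma=\pi_p$, and Theorem~\ref{th:norm} concerns arbitrary norms.

\section{Previous results}
\label{sec:prev}

Call $r$ an \emph{admissible constant} for a class of equations if the
Magnus series converges for all equations in the class with $\gamma<r$.

In 1998, Blanes, Casas, Oteo and Ros~\cite{bcor} and Moan~\cite{moan98}
showed by estimating commutators that $r=1.0868\ldots$ is admissible.
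Apel, Cubitt and Onorati~\cite{aco} recently derived from this approach
the bound $\|\Omega_n\|=O\big(n^{-3/2}(\gamma/r)^n\big)$, with the
same~$r$. Moan and Oteo~\cite{mo} proved that $r=2$ is admissible for
every submultiplicative norm. Lakos~\cite{lakos1} showed that this is
optimal for Banach algebras, and later~\cite{lakos1e} that it is optimal
for matrices of unrestricted size with the 1-norm.

The constant~$\pi$ of Moan and Niesen~\cite{mn} comes from a bound on the
angle through which a solution can turn. This bound appears in the work
of Sch\"affer~\cite{schaffer} and Moan~\cite{moan02}. Casas~\cite{casas}
and Lakos~\cite{lakos2} extended the theorem to Hilbert spaces. For
operators on~$L^p$ with $1<p<\infty$, Lakos~\cite{lakos1a} used uniform
convexity to show that some constant larger than~2 is admissible. To our
knowledge, the optimal constant was known only for $p=1,2,\infty$.

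For $p=2$, Lakos~\cite{lakos2} also estimated the growth of the sum and
of the individual terms. The best upper bound on the terms that we know
of, due to him, is $O\big(n^{1/2}(\gamma/\pi)^n\big)$, whereas $2\times2$
examples have terms of order $n^{-1/2}(\gamma/\pi)^n$.
Theorem~\ref{th:conv} closes this gap. At the critical value
$\gamma=\pi$, an example of Moan~\cite{moan02,mn} shows that the series
may diverge. Lakos proved that it converges at this value for the
Baker--Campbell--Hausdorff series of two matrices~\cite{lakos2} and for
triangular $2\times2$ matrices~\cite{lakos1e}.

Our starting point is the resolvent method of Mielnik and
Pleba\'nski~\cite{mp}, which was developed further by
Lakos~\cite{lakos1,lakos1a}. We conjugate its integral kernel by a scalar
exponential. This turns the kernel into the Green's function of an
antiperiodic problem, whose norm we estimate by an inequality of
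Wirtinger type. Wirtinger inequalities have been used in a related way to
bound the periods of Lipschitz differential equations
in~$L^p$~\cite{nrs}.

\section{The existence of the principal logarithm}
\label{sec:log}

In this section and the next two, $X$ is an $L^p$ space with
$1\le p\le\infty$, for example $\CC^N$ with the $p$-norm, and $q$ is the
conjugate exponent. For $z\in\CC$ and $p<\infty$ we have
\begin{equation}
\label{average}
|z|^p=c_p\int_0^{2\pi}|\re(e^{i\theta}z)|^p\,d\theta
\end{equation}
with a constant~$c_p$, and also $|z|=\max_\theta\re(e^{i\theta}z)$. Thus
a real operator has the same norm on real and on complex~$L^p$, and we
may take $X$ to be complex. We may also assume that $\gamma>0$. Using
$\gamma^{-1}\int_0^t\|A\|$ as the time variable does not
change~$Y_\kappa$, so we assume that $T=1$ and $\|A(t)\|=\gamma$.

Let $s\in\RR$. The antiperiodic boundary value problem
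$$
z'+sz=g,\qquad z(1)=-z(0),
$$
has the unique solution $z(t)=(G_sg)(t)=\int_0^1k_s(t-\tau)\,g(\tau)\,d\tau$,
where
\begin{equation}
\label{kernel}
k_s(t)=\frac{e^{-s(t-1/2)}}{2\cosh(s/2)}\quad(0<t<1),
\qquad k_s(t+1)=-k_s(t).
\end{equation}
We regard $G_s$, and also pointwise multiplication by~$A(t)$, as
operators on $L^p([0,1];X)$. The second has norm at most~$\gamma$. The
following lemma bounds the first. For $s=0$ it is the classical Wirtinger
inequality in~$L^p$, and the point is that a nonzero~$s$ only improves
the constant. The proof uses a Riccati equation, as is customary for
inequalities of Hardy type~\cite{beesack}.

\begin{lemma}
\label{lem:green}
We have $2\le\pi_p\le\pi$ and
$\|G_s\|\le\big(\pi_p^2+\frac23s^2\big)^{-1/2}$. If $p=2$, then
$\|G_s\|\le(\pi^2+s^2)^{-1/2}$.
\end{lemma}

\begin{proof}
The last statement holds because the functions $e^{(2k+1)\pi it}$,
$k\in\ZZ$, form an orthonormal basis of $L^2(0,1)$, and $G_s$ multiplies
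them by $(s+(2k+1)\pi i)^{-1}$. For general~$p$ we prove that
\begin{equation}
\label{tanhbound}
\|G_s\|\le\frac{\tanh(s/\pi_p)}{s},
\end{equation}
where the right-hand side means $1/\pi_p$ if $s=0$. This suffices, since
\begin{equation}
\label{tanh}
\frac{\tanh x}{x}\le\big(1+\tfrac23x^2\big)^{-1/2}.
\end{equation}
Indeed, \eqref{tanh} is trivial for $x^2\ge3$, and for $x^2<3$ the
derivative of $\artanh\big(x(1+\frac23x^2)^{-1/2}\big)$ is
$(1+\frac23x^2)^{-1/2}(1-\frac13x^2)^{-1}\ge1$.

For $p=1$ and $p=\infty$, the bound~\eqref{tanhbound} follows from
$\int_0^1|k_s|=\tanh(s/2)/s$. Let $1<p<\infty$. By Fubini's theorem
and~\eqref{average}, it is enough to consider real scalar functions~$g$.
Put $z=G_sg$, and extend $z$ and $g$ antiperiodically to~$\RR$. Then $z$
has a zero, and $|z|$ and $|g|$ have period~1. After a translation we may
therefore assume that $z(0)=z(1)=0$.

For $|\sigma|<1$, define
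$$
D_\sigma(\varphi)=1+(p-1)|\varphi|^q-p\sigma\varphi,\qquad
F(\sigma)=\int_{-\infty}^\infty\frac{d\varphi}{D_\sigma(\varphi)}.
$$
Young's inequality gives $D_\sigma\ge1-|\sigma|^p>0$. Suppose that
$\nu>|s|$ and that $F(\sigma)>\nu$ for $\sigma=s/\nu$. A solution of
$\varphi'=-\nu D_\sigma(\varphi)$ needs the time $F(\sigma)/\nu>1$ to go
from $+\infty$ to~$-\infty$. Hence there is a solution which is finite
on~$[0,1]$. Using $z'=g-sz$ and Young's inequality again, we find that
\begin{align*}
\big(\varphi|z|^p\big)'
&=-\nu|z|^p+\nu\Big(p\,\varphi|z|^{p-2}z\,\frac g\nu
-(p-1)|\varphi|^q|z|^p\Big)\\
&\le-\nu|z|^p+\nu\,|g/\nu|^p .
\end{align*}
Integration over $[0,1]$ yields $\nu\|z\|_p\le\|g\|_p$.

It remains to see which~$\nu$ can be used. Put $a=1/p$ and $b=1/q$. We
expand $1/D_\sigma$ as a geometric series in~$\sigma$, whose odd powers
cancel on integration. The substitution $u=(p-1)\varphi^q$ turns the
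other coefficients into beta integrals:
\begin{align*}
F(\sigma)
&=2\sum_{j=1,3,5,\ldots}(p\sigma)^{j-1}\int_0^\infty
\frac{\varphi^{j-1}\,d\varphi}{(1+(p-1)\varphi^q)^j}
=2\sum_{j=1,3,5,\ldots}R(j)\,\frac{\sigma^{j-1}}{j},\\
R(j)&=\frac{\Gamma(aj+1)\,\Gamma(bj+1)}{\Gamma(j+1)\,a^{aj}\,b^{bj}}.
\end{align*}
The reflection formula gives $2R(1)=\pi_p$. The function
$L(x)=\log\Gamma(x+1)-x\log x$ is concave, because
$L''(x)=\sum_{k\ge1}(x+k)^{-2}-1/x<0$. We have
$\log R(j)=L(aj)+L(bj)-L(j)$, and the derivative of this expression
in~$j$ is $aL'(aj)+bL'(bj)-L'(j)\ge0$. Thus $R(j)\ge R(1)$ for $j\ge1$,
and
$$
F(\sigma)\ge\pi_p\,\frac{\artanh\sigma}{\sigma}.
$$
It follows that $F(s/\nu)>\nu$ whenever $|s|<\nu<s\coth(s/\pi_p)$, which
proves~\eqref{tanhbound}.

Finally, $\log(\pi_p/2)=L(a)+L(1-a)$ is concave in~$a$ and symmetric
about $a=\frac12$, and it tends to zero as $a\to0$. Hence
$2\le\pi_p\le\pi_2=\pi$.
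\end{proof}

We now express the resolvent of~$Y_\kappa$ in terms of~$G_s$. Write
$e_s(t)=e^{st}$.

\begin{lemma}
\label{lem:res}
Let $\mu=e^s$, and suppose that
$|\kappa|\gamma<\big(\pi_p^2+\frac23s^2\big)^{1/2}$. Then
$Y_\kappa+\mu\Id$ is invertible, and for all $x\in X$,
\begin{equation}
\label{resolvent}
(Y_\kappa-\Id)(Y_\kappa+\mu\Id)^{-1}x=\frac1{1+\mu}
\sum_{n=1}^\infty\kappa^n\int_0^1e_s\,A\,(G_sA)^{n-1}(e_{-s}x)\,dt.
\end{equation}
Moreover, there is an absolute constant~$C$ such that
\begin{equation}
\label{resbound}
\|(Y_\kappa+\mu\Id)^{-1}\|\le\frac{C}{1-|\kappa|}
\qquad\text{if $\gamma\le\pi_p$, $|\kappa|<1$ and $\tfrac12\le\mu\le2$.}
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:green}, $\|\kappa G_sA\|<1$. Put
$$
\eta=\sum_{n=0}^\infty\kappa^n(G_sA)^n(e_{-s}x),\qquad y=e_s\eta .
$$
Then $y=x+e_sz$, where $z=\kappa G_sA\eta$ is antiperiodic and
$z'+sz=\kappa A\eta$. Hence $y'=\kappa Ay$ and
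$y(1)+\mu y(0)=(1+\mu)x$, that is,
\begin{equation}
\label{y0}
(Y_\kappa+\mu\Id)\,y(0)=(1+\mu)\,x.
\end{equation}
So $Y_\kappa+\mu\Id$ is surjective. It is also injective: a solution~$y$
of the differential equation with $y(1)=-\mu y(0)$ gives a fixed point
$e_{-s}y$ of $\kappa G_sA$, which must vanish. Formula~\eqref{resolvent}
follows from~\eqref{y0} and $(Y_\kappa-\Id)\,y(0)=\kappa\int_0^1Ay\,dt$.

Under the assumptions in~\eqref{resbound}, we have
$\|\eta\|_p\le2\|x\|/(1-|\kappa|)$. Gronwall's inequality gives
$\|y(0)\|\le e^\pi\|y(t)\|\le2e^\pi\|\eta(t)\|$ for all~$t$. Together
with~\eqref{y0}, this proves~\eqref{resbound}.
\end{proof}

\noindent
In particular, if $|\kappa|\gamma<\pi_p$, then the spectrum
of~$Y_\kappa$ avoids $(-\infty,0]$. So $\log Y_\kappa$ exists and is
analytic in this disc, and \eqref{taylor} holds there.

\section{Proof of convergence}
\label{sec:proof}

The terms of the series will be bounded by means of the integrals
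$$
I_n=\int_{-\infty}^\infty\frac{dx}{(1+x^2)^{n/2}}\sim\sqrt{\frac{2\pi}n}.
$$
We have $I_2=\pi$, $I_3=2$ and $I_{n+2}=\frac{n-1}nI_n$. Since
$(n+2)(n-1)^2<n^3$, it follows that $I_n\le\pi\sqrt{2/n}$ for all
$n\ge2$.

\begin{theorem}
\label{th:conv}
Let $1\le p\le\infty$, and let $A$ be an integrable function whose values
are bounded operators on a real or complex $L^p$ space. Then, for
$n\ge2$,
\begin{equation}
\label{main}
\|\Omega_n\|\le C_p\,I_n\Big(\frac\gamma{\pi_p}\Big)^n
\le\frac{27}{\sqrt n}\Big(\frac\gamma{\pi_p}\Big)^n,
\end{equation}
where $C_2=\pi^2/4$ and $C_p=\sqrt{3/8}\,\pi_p^2$ for $p\ne2$. If
$\gamma<\pi_p$, then the Magnus series converges absolutely
to~$\log Y_1$.
\end{theorem}

\begin{proof}
We start from the standard formula
$$
\log Y_\kappa=\int_0^\infty(Y_\kappa-\Id)(Y_\kappa+\mu\Id)^{-1}
\frac{d\mu}{1+\mu},
$$
which was also used in~\cite{mn}. For $\kappa$ in a small disc, the
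integrand is $O((1+\mu)^{-2})$ uniformly in~$\kappa$. We may thus take
Taylor coefficients under the integral sign. With~\eqref{resolvent} and
$\mu=e^s$, this gives
\begin{equation}
\label{term}
\Omega_nx=\int_{-\infty}^\infty w(s)\int_0^1
e_s\,A\,(G_sA)^{n-1}(e_{-s}x)\,dt\,ds,
\qquad w(s)=\frac1{4\cosh^2(s/2)}.
\end{equation}
By H\"older's inequality,
\begin{equation}
\label{holder}
\|\Omega_n\|\le\gamma^n\int_{-\infty}^\infty W(s)\,\|G_s\|^{n-1}\,ds,
\qquad W(s)=w(s)\,\|e_s\|_q\,\|e_{-s}\|_p .
\end{equation}

If $p=2$, then $\|e_s\|_2\|e_{-s}\|_2=\sinh(s)/s$. Using~\eqref{tanh}
and $\pi^2>6$, we get
$$
W(s)=\frac{\tanh(s/2)}{2s}\le\frac14\Big(1+\frac{s^2}{\pi^2}\Big)^{-1/2}.
$$
Inserting this and Lemma~\ref{lem:green} in~\eqref{holder} gives
$\|\Omega_n\|\le\frac14\pi^2I_n(\gamma/\pi)^n$.

For general~$p$, note that $e_{-s}(t)=e^{-s}e_s(1-t)$ and that
$\|e_s\|_q\|e_s\|_p\le\|e_s\|_1\|e_s\|_\infty$. Hence
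$\|e_s\|_q\|e_{-s}\|_p\le(e^{|s|}-1)/|s|$. Since
$w(s)\le(1+e^{|s|})^{-1}$ and $\pi_p\ge2$, we get
$$
W(s)\le\frac{\tanh(s/2)}{s}
\le\frac12\Big(1+\frac{2s^2}{3\pi_p^2}\Big)^{-1/2}.
$$
Now \eqref{holder} and Lemma~\ref{lem:green} give
$\|\Omega_n\|\le\frac12\sqrt{3/2}\,\pi_p^2I_n(\gamma/\pi_p)^n$.

The second inequality in~\eqref{main} holds because
$C_p\,\pi\sqrt2\le\frac12\sqrt3\,\pi^3<27$. The last statement follows
from~\eqref{main} and the observation after Lemma~\ref{lem:res}.
\end{proof}

\noindent
Summing~\eqref{main} bounds the truncation error. If
$\rho=\gamma/\pi_p<1$ and $n\ge2$, then
$$
\big\|\log Y_1-(\Omega_1+\cdots+\Omega_{n-1})\big\|
\le\frac{27}{\sqrt n}\,\frac{\rho^n}{1-\rho}.
$$

\section{Convergence at the critical value}
\label{sec:crit}

Theorem~\ref{th:conv} shows that $\Omega_n\to0$ even if $\gamma=\pi_p$.
This allows us to apply the Fatou--Riesz theorem~\cite[Chapter~VII]{titch}:
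if $a_n\to0$ and the function $\sum a_n\kappa^n$ extends analytically to
a neighbourhood of $\kappa=1$, then $\sum a_n$ converges.

We also need three facts about a matrix which depends analytically
on~$\kappa$ near $\kappa=1$~\cite[Chapter~II, Sections~1 and~4]{kato}.
Its eigenvalues are convergent power series in $\zeta=(1-\kappa)^{1/d}$
for some integer $d\ge1$. Its eigenprojections and eigennilpotents are
meromorphic functions of~$\zeta$ near~0. The spectral projection for an
isolated group of eigenvalues is analytic in~$\kappa$, and it can be made
constant by an analytic similarity transformation.

An eigenvalue is \emph{defective} if its algebraic multiplicity exceeds
its geometric multiplicity.

\begin{theorem}
\label{th:crit}
Let $A$ be an integrable real or complex matrix with
$\int_0^T\|A(t)\|_p\,dt\le\pi_p$. Then the Magnus series converges if and
only if $-1$ is not a defective eigenvalue of~$Y_1$.
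\end{theorem}

\begin{proof}
The function $f(\kappa)=\log Y_\kappa=\sum\kappa^n\Omega_n$ is analytic
for $|\kappa|<1$. By Lemma~\ref{lem:res}, the only eigenvalue that $Y_1$
can have in $(-\infty,0]$ is~$-1$.

Suppose first that $-1$ is not a defective eigenvalue. By the
Fatou--Riesz theorem, it suffices to continue~$f$ analytically to
$\kappa=1$. After an analytic similarity transformation, $Y_\kappa$ is
block diagonal near $\kappa=1$, with one block for the eigenvalues that
tend to~$-1$ (if there are any) and one for the others. The logarithm of
the second block is analytic at $\kappa=1$. The first block equals $-\Id$
at $\kappa=1$, so it has the form $-\Id+(1-\kappa)B(\kappa)$ with $B$
analytic.

Fix $b\in\RR$, and apply~\eqref{resbound} with real $\kappa\uparrow1$ and
$\mu=1-(1-\kappa)b$. We find that $(B(\kappa)-b\Id)^{-1}$ stays bounded.
Thus $B(1)$ has no real eigenvalues. The spectral projections
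$Q_\pm(\kappa)$ of~$B(\kappa)$ for the upper and lower half-planes are
therefore analytic at $\kappa=1$. For real $\kappa<1$ close to~1, the
principal logarithm of the first block is
$$
\log\big(\Id-(1-\kappa)B(\kappa)\big)
+i\pi\big(Q_+(\kappa)-Q_-(\kappa)\big).
$$
This expression provides the continuation.

Conversely, suppose that the series converges. We first show that $f$
extends analytically to $\kappa=1$. Write $f(\kappa)$, for real
$\kappa<1$ close to~1, in terms of the logarithms of the eigenvalues, the
eigenprojections and the eigennilpotents of~$Y_\kappa$. As the
eigenvalues of~$Y_1$ are nonzero, we obtain a function~$\Phi$,
meromorphic near~0, with $\Phi(\zeta)=f(1-\zeta^d)$ for small $\zeta>0$.
For every small complex $\zeta\ne0$, the matrix $\Phi(\zeta)$ is a
logarithm of $Y_{1-\zeta^d}$ and a polynomial in $Y_{1-\zeta^d}$. By
Abel's theorem, $\Phi(\zeta)$ is bounded as $\zeta\downarrow0$, so $\Phi$
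has no pole at~0. If $\omega^d=1$, then $\Phi(\omega\zeta)$ and
$\Phi(\zeta)$ commute and have the same exponential, and their difference
tends to zero with~$\zeta$. Hence they are equal for small~$\zeta$. So
$\Phi$ is an analytic function of $\zeta^d=1-\kappa$, as claimed.

For $|\kappa|<1$, the eigenvalues of~$f(\kappa)$ lie in the strip
$|\im z|<\pi$. Hence the eigenvalue~$-1$ of~$Y_1$ can only come from
eigenvalues $\pm i\pi$ of~$f(1)$. Let $z_j(\kappa)$ be the eigenvalues
of~$f(\kappa)$ that tend to~$i\pi$, repeated according to multiplicity.
Their sum is analytic at $\kappa=1$, so
$\sum_j(\pi-\im z_j)=O(|1-\kappa|)$. For $|\kappa|<1$ all terms of this
sum are positive, and so each of them is $O(|1-\kappa|)$. Let
$c(1-\kappa)^r$ be the leading term in the expansion of $i\pi-z_j$. There
is a ray $1-\kappa=\delta e^{i\theta}$, with $\delta>0$ and
$|\theta|<\pi/2$, on which this term has nonzero imaginary part.
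Therefore $r\ge1$. The same argument applies at~$-i\pi$.

Let $l$ and $k$ be the algebraic and geometric multiplicities of~$-1$ as
an eigenvalue of~$Y_1$. We have shown that the $l$ eigenvalues
of~$Y_\kappa$ near~$-1$ are $-1+O(1-\kappa)$ as $\kappa\uparrow1$. Thus
$\det(Y_\kappa+\Id)=O((1-\kappa)^l)$. On the other hand, only $k$
singular values of $Y_\kappa+\Id$ tend to zero, and by~\eqref{resbound}
each of them is at least a positive constant times $1-\kappa$. Hence
$l\le k$.
\end{proof}

\noindent
In particular, the condition $\int_0^T\|A(t)\|_2\,dt\le\pi$ is sufficient
whenever $Y_1$ is diagonalizable. This includes all skew-Hermitian
matrices~$A(t)$.

\section{Other norms}
\label{sec:norm}

Let $X$ be a finite-dimensional real or complex normed space of real
dimension at least two. Define
$$
\ell(X)=\inf\int_0^1\frac{\|y'(t)\|}{\|y(t)\|}\,dt,
$$
where the infimum is over all absolutely continuous curves in
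$X\setminus\{0\}$ such that $y(1)$ is a negative multiple of~$y(0)$. This
number is half of the \emph{quotient girth} introduced by
Faifman~\cite{faifman}. For complex~$X$, let $\overline X$ denote the
conjugate space. We give $X\oplus\overline X$ the norm of the
$\ell^r$-sum, with any fixed $r\in[1,\infty]$.

Part~(a) of the next theorem is the argument of~\cite{mn}, with the angle
replaced by~$\ell$. Part~(b) rests on the obstruction to a real logarithm
that was used in~\cite{mn,lakos1e}.

\begin{theorem}
\label{th:norm}
\textup{(a)} If $X$ is complex, then $\ell(X)$ is admissible for
operators on~$X$.

\textup{(b)} If $X$ is real, then no constant larger than $\ell(X)$ is
admissible for operators on~$X$.

\textup{(c)} If $X$ is complex, then no constant larger than $\ell(X)$ is
admissible for operators on $X\oplus\overline X$.
\end{theorem}

\begin{proof}
(a) An eigenvector of~$Y_\kappa$ with a negative eigenvalue is the
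starting point of a solution curve with
$\int\|y'\|/\|y\|\le|\kappa|\gamma$. Hence $\log Y_\kappa$ is analytic
for $|\kappa|\gamma<\ell(X)$.

(b) Take a curve~$y$ with $y(1)=-\mu y(0)$, $\mu>0$, that nearly attains
the infimum. Choose measurably a functional $v(t)$ of norm one with
$\langle v(t),y(t)\rangle=\|y(t)\|$, and put
$A(t)x=\langle v(t),x\rangle\,y'(t)/\|y(t)\|$. Then
$\gamma=\int\|y'\|/\|y\|$ and $y'=Ay$, so $Y_1y(0)=-\mu y(0)$. In a basis
that begins with~$y(0)$, a small change of the first diagonal entry
of~$Y_1$ produces a matrix with a simple negative eigenvalue. This matrix
is $e^BY_1$, with $B$ real and arbitrarily small. Extend $A$ by setting
$A(t)=B$ for $1<t\le2$. Every negative eigenvalue of the exponential of a
real matrix has even algebraic multiplicity. The terms of the Magnus
series are real, so the series of the extended equation diverges.

(c) Carry out the construction in~(b) on the real space underlying~$X$,
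with $v(t)$ complex-linear. Then $A(t)$ is complex-linear for $t\le1$,
while $B$ is only real-linear. The complexification of this real space is
$X\oplus\overline X$, via $x\mapsto(x,x)$. The complexification of~$A(t)$
is $A(t)\oplus A(t)$, which has the same norm, and that of~$B$ is
arbitrarily small. The Magnus series still diverges.
\end{proof}

\noindent
Consequently, for any family of such complex spaces that is closed under
$X\mapsto X\oplus\overline X$, the optimal constant is exactly the
infimum of~$\ell(X)$ over the family. Furthermore, Bernig~\cite{bernig}
proved that the quotient girth is at most~$2\pi$, with equality only for
Euclidean norms. So by~(b), if $N\ge2$ and $\pi$ is admissible for the
operator norm induced by a norm on~$\RR^N$, then that norm is Euclidean.

\section{Examples}
\label{sec:examples}

Let $\Theta_{n,p}$ be the supremum of $\|\Omega_n\|_p$ over all real
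matrices~$A(t)$, of any size, with $\int\|A\|_p\le1$.
Theorem~\ref{th:conv} and the first three examples below prove the
following result.

\begin{theorem}
\label{th:sharp}
Let $1\le p\le\infty$. The largest constant that is admissible for real
matrices of all sizes with the $p$-norm is~$\pi_p$. Moreover,
$$
\frac1{10\sqrt n}\le\pi_p^n\,\Theta_{n,p}\le\frac{27}{\sqrt n}\quad(n\ge2),
\qquad\text{and}\qquad
\pi^n\,\Theta_{n,2}\sim\frac{\pi^2}4\sqrt{\frac{2\pi}n}\quad(n\to\infty).
$$
\end{theorem}

For $1<p<\infty$ we use the extremal function of Wirtinger's inequality,
which is a rescaled generalized sine~\cite{lindqvist}. It is an odd
function $S\in C^1(\RR)$, increasing on $[-\frac12,\frac12]$, with
$$
S(t+1)=-S(t),\qquad\|S\|_{L^p(0,1)}=1,\qquad\|S'\|_{L^p(0,1)}=\pi_p .
$$

\begin{example}
\label{ex:const}
The constant $\pi_p$ cannot be increased. Consider the curve
$y(t)=\big(S(t+j/N)\big)_{j=1}^N$ in~$\RR^N$, which satisfies
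$y(1)=-y(0)$. By the convergence of Riemann sums,
$\|y'(t)\|_p/\|y(t)\|_p\to\pi_p$ uniformly in~$t$ as $N\to\infty$. Now
apply Theorem~\ref{th:norm}(b). For $p=1$ and $p=\infty$, replace $S$ by
a smooth antiperiodic approximation of the square wave and the triangular
wave, respectively. Then $\|S'\|_p/\|S\|_p$ is arbitrarily close to~2.
\end{example}

\begin{example}
\label{ex:order}
The factor $n^{-1/2}$ cannot be improved. Let $1<p<\infty$ and
$V=|S|^{p-2}S$. On the real space $L^p(0,1)$, define
$$
A(t)x=\langle v(t),x\rangle\,u(t),\qquad
u(t)=S'(t+\cdot),\quad v(t)=V(t+\cdot),\qquad 0\le t\le1.
$$
Since $\|u(t)\|_p=\pi_p$ and $\|v(t)\|_q=1$, we have $\gamma=\pi_p$.
Furthermore, $\langle v(t),u(\tau)\rangle=m(t-\tau)$, where
$$
m(\tau)=\int_0^1V(\tau+\xi)\,S'(\xi)\,d\xi
=\int_0^{1/2}\big(V(\tau+\xi)+V(\tau-\xi)\big)S'(\xi)\,d\xi .
$$
The function~$m$ is odd and antiperiodic, so $m(1-\tau)=m(\tau)$, and
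H\"older's inequality gives $|m|\le\pi_p$. Next, $V(\xi)$ is an odd
increasing function of $\sin\pi\xi$, and
$\sin\pi(\tau+\xi)+\sin\pi(\tau-\xi)=2\sin\pi\tau\cos\pi\xi$. Hence
$m\ge0$ on~$[0,1]$. Finally, $-m$ is the derivative of
$\tau\mapsto\int_0^1V(\xi)S(\xi-\tau)\,d\xi$, which goes from~1 to~$-1$
on~$[0,1]$. Thus $\int_0^1m=2$.

The function $h_s=k_sm$ is nonnegative and has period~1.
By~\eqref{kernel}, $w(s)e^{s(t_1-t_n)}=-k_s(-t_1)\,k_s(t_n)$ for
$t_1,t_n\in(0,1)$. Therefore \eqref{term} becomes
\begin{equation}
\label{convolution}
-\langle v(0),\Omega_nu(0)\rangle=\int_{-\infty}^\infty h_s^{*(n+1)}(0)\,ds,
\end{equation}
where the convolution power is taken on~$\RR/\ZZ$. The symmetry of~$m$
gives
$$
\int_0^1h_s=\int_0^1m(\tau)\,\frac{\cosh s(\tau-\frac12)}{2\cosh(s/2)}\,d\tau
\ge\frac1{\cosh(s/2)}\ge e^{-s^2/8}.
$$
Integrating $(\pi_p-|m(\tau)|)(\pi_p-|m(t-\tau)|)\ge0$ over $0\le\tau\le1$
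gives $|m|*|m|\ge\pi_p(4-\pi_p)>2.69$. Also
$|k_s|\ge(1+e^{|s|})^{-1}$. So for $|s|\le n^{-1/2}$,
$$
h_s^{*(n+1)}(0)\ge\min(h_s*h_s)\Big(\int_0^1h_s\Big)^{n-1}
\ge\frac{2.69\,e^{-1/8}}{(1+e)^2}>0.17 .
$$
It follows from~\eqref{convolution} that
$\|\Omega_n\|\ge0.34/(\pi_p\sqrt n)>1/(10\sqrt n)$.

To obtain matrices, let $P_N$ be the operator that averages over $N$
equal subintervals. Then $P_NA(t)P_N$ is in effect an $N\times N$ matrix
with $p$-norm at most~$\pi_p$, and it tends to~$A(t)$ in norm, uniformly
in~$t$. As $\Omega_n$ depends continuously on~$A$, the lower bound in
Theorem~\ref{th:sharp} follows for $1<p<\infty$.

For $p=\infty$, approximate a given matrix function by a piecewise
constant one, and the $p$-norm on~$\RR^N$ by a polyhedral norm. The
polyhedral space is isometric to a subspace of some $\RR^M$ with the
$\infty$-norm. By the Hahn--Banach theorem, operators on this subspace
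extend to~$\RR^M$ with the same norm. Hence
$\Theta_{n,\infty}\ge\Theta_{n,p}$ for all~$p$, and we let $p\to\infty$.
Replacing $A(t)$ by the transpose of $A(1-t)$ transposes~$\Omega_n$, so
$\Theta_{n,1}=\Theta_{n,\infty}$.

For $p=2$, the operator~$A(t)$ acts on a plane, and it is Moan's
example~\cite[Example~2]{mn} up to scaling and a change of basis. In this
case
$$
Y_\kappa=-\exp\begin{bmatrix}0&\pi\\ \pi(\kappa-1)&0\end{bmatrix}.
$$
The matrix $Y_{-1}$ does not have the eigenvalue~$-1$. So the Magnus
series of~$-A$ converges by Theorem~\ref{th:crit}, although it does not
converge absolutely.
\end{example}

\begin{example}
\label{ex:hilbert}
The constant $C_2=\pi^2/4$ is asymptotically exact. Given $n\ge2$, let
$A(t)$ be the matrix of size $n+1$ with the entries
$a_1(t),\ldots,a_n(t)$ on the superdiagonal and zeros elsewhere. Take
$a_n=e^{\pi it}$, let $a_{n-1},a_{n-2},\ldots,a_2$ be $e^{-2\pi it}$ and
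$e^{2\pi it}$ in turn, and choose $a_1$ so that $a_1\cdots a_n=1$. Then
$\|A(t)\|_2=1$ and $\gamma=1$.

Expand $e_{-s}$ in the functions $e^{2k\pi it}$ and insert this
in~\eqref{term}. The operators~$G_s$ then act alternately on the
frequencies $(2k+1)\pi$ and $(2k-1)\pi$. With
$\alpha=\lceil\frac{n-1}2\rceil$ and $\beta=\lfloor\frac{n-1}2\rfloor$,
the top right entry of~$\Omega_n$ is
$$
\int_{-\infty}^\infty w(s)\sum_{k\in\ZZ}
\frac{c_k(s)}{(s+(2k+1)\pi i)^\alpha\,(s+(2k-1)\pi i)^\beta}\,ds,
$$
where $c_k(s)=\int_0^1e^{-st-2k\pi it}\,dt\int_0^1e^{st+2k\pi it}\,dt$.
By Parseval's identity, $w\sum_k|c_k|\le W$. For $k\ne0$, the denominator
has modulus at least $(3\pi)^\beta(\pi^2+s^2)^{\alpha/2}$, so these terms
contribute $O(3^{-\beta}\pi^{-n})$ in total. The term $k=0$ is
$$
\int_{-\infty}^\infty\frac{\tanh^2(s/2)}{s^2}\,
\frac{ds}{(\pi^2+s^2)^\beta\,(s+\pi i)^{\alpha-\beta}} .
$$
Substituting $s=\pi x/\sqrt n$ and using dominated convergence, we see
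that its modulus is asymptotic to $\frac14\pi^{2-n}\sqrt{2\pi/n}$. This
matches~\eqref{main}. A complex matrix can be regarded as a real matrix
of twice the size with the same 2-norm, so the proof of
Theorem~\ref{th:sharp} is complete.
\end{example}

\begin{example}
\label{ex:square}
Lakos~\cite{lakos1e} asked whether divergence with $\gamma<\pi$ is
possible in a Banach algebra of dimension between four and eight, in
particular for real $2\times2$ matrices. It is possible. Let $A(t)$ take
the values
$$
\begin{bmatrix}1&0\\1&0\end{bmatrix},\quad
\begin{bmatrix}-1&0\\1&0\end{bmatrix},\quad
\begin{bmatrix}0&-1\\0&1\end{bmatrix},\quad
\begin{bmatrix}0&-1\\0&-1\end{bmatrix}
$$
on four consecutive intervals of length~$\log2$. In the $\infty$-norm,
$\gamma=4\log2\approx2.773$. The fundamental solution is
$$
Y_1=\begin{bmatrix}1&-2\\0&1\end{bmatrix}
\begin{bmatrix}1&0\\2&1\end{bmatrix}
=\begin{bmatrix}-3&-2\\2&1\end{bmatrix},
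$$
which is similar to a Jordan block with eigenvalue~$-1$. It has no real
logarithm, so the Magnus series diverges.
\end{example}

\begin{example}
\label{ex:conj}
Moan and Niesen~\cite{mn} conjectured that the series converges up to the
first time at which, for some~$\kappa$ with $|\kappa|=1$, two eigenvalues
of the fundamental solution encircle the origin and collide in a
defective eigenvalue. Theorem~\ref{th:crit} confirms the role of
defective eigenvalues at the critical value. Beyond that value the
conjecture is false. Take
$$
A(t)=\begin{bmatrix}1&\cos4t\\0&-1\end{bmatrix},\qquad
Y_\kappa=\begin{bmatrix}e^{\kappa T}&\kappa e^{\kappa T}J\\
0&e^{-\kappa T}\end{bmatrix},\qquad
J=\int_0^Te^{-2\kappa t}\cos4t\,dt.
$$
If $|\kappa|=1$, the eigenvalues coincide only when $\kappa=\pm i$ and
$T$ is a multiple of~$\pi$. In that case $J=0$. So a defective eigenvalue
never occurs, and the conjecture predicts convergence for all~$T$.

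However, the top right entry of the series~\eqref{taylor} is the Taylor
series of $\kappa^2Te^{\kappa T}J/\sinh(\kappa T)$. For $T=5\pi/4$ and
$\kappa=4i/5$, the denominator vanishes while $J=2i\omega/(16-\omega^2)$
with $\omega=8/5$. Thus there is a pole inside the unit disc, and the
Magnus series diverges for $T=5\pi/4$. Casas~\cite{casas} gives
eigenvalue criteria that take all complex~$\kappa$ into account.
\end{example}

\section{Conclusion}

Theorem~\ref{th:conv} places the constant~2 of Moan and Oteo and the
constant~$\pi$ of Moan and Niesen in one family~$\pi_p$, and
Theorem~\ref{th:sharp} shows that every member of the family is optimal.
The proof reduces the $n$th term of the Magnus series to a power of the
operator~$G_sA$, integrated over~$s$. The norm of~$G_s$ at $s=0$
determines the constant, and its quadratic decrease away from $s=0$
produces the factor~$n^{-1/2}$. That factor in turn makes it possible to
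decide convergence for matrices on the whole range $\gamma\le\pi_p$.

Two questions remain open. First, the constant~$\pi_p$ is optimal when
the size of the matrices is unrestricted, and Theorem~\ref{th:norm} gives
the optimal constant only for families of spaces that are closed under
doubling. We have not determined it for a single real normed space~$X$ of
fixed dimension. It is at most $\ell(X)$, and the question is whether
nonreal values of~$\kappa$ can make it smaller. Second, for $1<p<\infty$
and $p\ne2$, we know $\sqrt n\,\pi_p^n\,\Theta_{n,p}$ only up to an
absolute factor. It would be interesting to find its limit, if there is
one.

\begin{thebibliography}{99}

\bibitem{aco}
H.~Apel, T.~Cubitt and E.~Onorati.
A sharper Magnus expansion bound woven in binary branches.
arXiv:2509.18312.

\bibitem{beesack}
P.~R. Beesack.
Hardy's inequality and its extensions.
\emph{Pacific J. Math.}, 11:39--61, 1961.

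\bibitem{bernig}
A.~Bernig.
The isoperimetrix in the dual Brunn--Minkowski theory.
arXiv:1304.0904.

\bibitem{bcor}
S.~Blanes, F.~Casas, J.~A. Oteo and J.~Ros.
Magnus and Fer expansions for matrix differential equations: the
convergence problem.
\emph{J. Phys. A}, 31:259--268, 1998.

\bibitem{casas}
F.~Casas.
Sufficient conditions for the convergence of the Magnus expansion.
\emph{J. Phys. A}, 40:15001--15017, 2007.

\bibitem{faifman}
D.~Faifman.
The quotient girth of normed spaces, and an extension of Sch\"affer's
dual girth conjecture to Grassmannians.
arXiv:1111.5100.

\bibitem{kato}
T.~Kato.
\emph{Perturbation Theory for Linear Operators}.
Springer, second edition, 1976.

\bibitem{lakos1}
G.~Lakos.
Convergence estimates for the Magnus expansion I. Banach algebras.
arXiv:1709.01791.

\bibitem{lakos1a}
G.~Lakos.
Convergence estimates for the Magnus expansion IA. Uniformly convex
algebras.
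arXiv:2310.10156.

\bibitem{lakos1e}
G.~Lakos.
Convergence estimates for the Magnus expansion IE. Finite dimensional
Banach algebras.
arXiv:2412.07886.

\bibitem{lakos2}
G.~Lakos.
Convergence estimates for the Magnus expansion II. $C^*$-algebras.
arXiv:1910.03328.

\bibitem{lindqvist}
P.~Lindqvist.
Some remarkable sine and cosine functions.
\emph{Ricerche Mat.}, 44:269--290, 1995.

\bibitem{magnus}
W.~Magnus.
On the exponential solution of differential equations for a linear
operator.
\emph{Comm. Pure Appl. Math.}, 7:649--673, 1954.

\bibitem{mp}
B.~Mielnik and J.~Pleba\'nski.
Combinatorial approach to Baker--Campbell--Hausdorff exponents.
\emph{Ann. Inst. H. Poincar\'e A}, 12:215--254, 1970.

\bibitem{moan98}
P.~C. Moan.
Efficient approximation of Sturm--Liouville problems using Lie-group
methods.
Technical report, DAMTP, University of Cambridge, 1998.

\bibitem{moan02}
P.~C. Moan.
\emph{On backward error analysis and Nekhoroshev stability in the
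numerical analysis of conservative systems of ODEs}.
PhD thesis, University of Cambridge, 2002.

\bibitem{mn}
P.~C. Moan and J.~Niesen.
Convergence of the Magnus series.
\emph{Found. Comput. Math.}, 8:291--301, 2008. arXiv:math/0609198.

\bibitem{mo}
P.~C. Moan and J.~A. Oteo.
Convergence of the exponential Lie series.
\emph{J. Math. Phys.}, 42:501--508, 2001.

\bibitem{nrs}
M.~A.~C. Nieuwenhuis, J.~C. Robinson and S.~Steinerberger.
Minimal periods for ordinary differential equations in strictly convex
Banach spaces and explicit bounds for some $L^p$-spaces.
\emph{J. Differential Equations}, 256:2846--2857, 2014.

\bibitem{schaffer}
J.~J. Sch\"affer.
On Floquet's theorem in Hilbert spaces.
\emph{Bull. Amer. Math. Soc.}, 70:243--245, 1964.

\bibitem{titch}
E.~C. Titchmarsh.
\emph{The Theory of Functions}.
Oxford University Press, second edition, 1939.

\end{thebibliography}

\end{document}
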